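\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\kp}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\Sl}{\sideset{}{'}\sum_l}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
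\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Collisions between linear chains]{Collisions in the families connecting planar linear chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu connected the planar linear chains of the spatial $N$-body problem with equal masses by minimizing the action in a frame rotating with angular velocity $\om\in[0,N]$, under $D_N$-symmetry and topological constraints. He conjectured that for some $N>3$ these minimizers must contain collisions. We prove the conjecture, for every sufficiently large $N$.

More precisely, for each $k$ coprime to $N$ we give a topological constraint and an interval of angular velocities around $k$ on which the minimizer is unique, planar and continuous in $\om$. It has a collision for a finite, non-empty set of values of $\om$, which we locate asymptotically.

For $N=3$, on the contrary, all minimizers are collision-free. We also decide, for every $N$, every constraint and every integer $\om\in(0,N)$, whether a minimizer exists.
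\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{simple choreography} is a periodic solution of the $N$-body problem in which $N$ equal masses travel along one closed curve at equal time lags. Among the planar ones are the \emph{linear chains}, whose curve is a row of bubbles. The rotating regular $N$-gon and the Figure-Eight \cite{CM00} are the first two examples. Sim\'o \cite{Si00} found the chains numerically, and Yu \cite{Y17} proved that they exist.

Different chains can be joined if one works in space and lets the frame rotate. The prototype is Marchal's $P_{12}$ family \cite{Mc00,C02}, which leads from the Lagrange triangle to the Figure-Eight; see \cite{CF09} for more bodies. In \cite{Y21}, Yu minimized the action in a frame with angular velocity $\om\in[0,N]$ among $D_N$-symmetric loops obeying $N-1$ sign conditions. At $\om=0$ and $\om=N$ the minimizers are collision-free linear chains. For $0<\om<N$ he showed that collisions, if there are any, are binary and regularizable, and he conjectured that they do occur for some $N>3$.

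It has long been known that topological constraints can force collisions on a minimizer \cite{Go77,Ve01,Mo02}, and orbits with regularizable collisions have been obtained by minimization in invariant subsystems \cite{Sh11}. These results do not cover Yu's constraints. More recently, Calleja et al.\ \cite{CGHLM} proved that the Lagrange triangle and the Figure-Eight lie on a continuous branch of solutions, and Stavriianov \cite{St26} proved the uniqueness of the planar $D_6$-symmetric minimizer. Both proofs are computer-assisted and concern three bodies. Liang, Xia and Zhou \cite{LXZ26} showed that collision-free planar minimizers persist under small rotations. Chen and Yu \cite{CY26} met the same alternative, collision-free or regularizable, in the restricted problem. As far as we know, the conjecture has remained open.

In this paper we prove it. We take the sign conditions satisfied by a rotating regular $N$-gon and reverse one of them. For large $N$ the minimizer then resembles a Newton's cradle on a ring: each mass in turn runs into its neighbour, swings around it by an angle close to $\pi$, and passes on its velocity. The side on which it goes around depends on $\om$. We show that this side changes, and that the change takes place through a collision.

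There are two difficulties. First, a global minimizer could jump from one side to the other without colliding. To exclude this we prove uniqueness, in a region where the action is not differentiable. Away from the close encounter we use the convexity of the potential in the squared distances, as Barutello and Terracini \cite{BT04} did for the regular polygon. Across the encounter we use the regularized flow. Second, the side is decided by a quantity of order $1/N$, while the error terms are only logarithmically small. We isolate this quantity with a Lagrange--Jacobi identity for a single mass.

The paper is organized as follows. Section \ref{sec:main} states the results, and Section \ref{sec:lemmas} contains two lemmas on the Kepler problem. Section \ref{sec:coercive} settles the existence of minimizers and Section \ref{sec:three} treats three bodies. The main theorem is proved in the last three sections: minimizers are located in Section \ref{sec:ring}, shown to be unique in Section \ref{sec:unique}, and shown to pass through a collision in Section \ref{sec:collision}.

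\section{The main results}\label{sec:main}

We identify $\rr^3$ with $\cc\times\rr$ and write $q=(\zt,z)$, $\zt=x+\J y$, $\J=\sqrt{-1}$. Complex factors act on $\zt$ only, and $\R$ is the reflection $y\mapsto-y$. A $D_N$-symmetric loop of $N$ unit masses is given by the positions $q(t+2\pi l/N)$, $0\le l<N$, where $q$ belongs to
$$\Lambda=\Big\{q\in H^1(\rr/2\pi\zz,\rr^3):\ q(-t)=\R q(t),\ \int_0^{2\pi}z\,dt=0\Big\}.$$
Its action in the frame rotating around the $z$-axis with angular velocity $\om$ is
$$\A_\om(q)=\frac N2\int_0^{2\pi}\Big(|\dot\zt+\J\om\zt|^2+\dot z^2+\sum_{l=1}^{N-1}\frac1{|q(t+2\pi l/N)-q(t)|}\Big)dt .$$
Put $t_i=i\pi/N$. For $\xi\in\{\pm1\}^{N-1}$, the loops satisfying the \emph{$\xi$-topological constraints} are those of
$$\Lambda_\xi=\{q\in\Lambda:\ \xi_i\,y(t_i)\ge0\ \text{ for }1\le i\le N-1\}.$$
This convex cone is the weak closure of its collision-free loops, so it is the class used in \cite{Y21}. The equality $y(t_i)=0$ means $q(t_i)=q(-t_i)$, which is a collision.

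We use the following facts from \cite[Theorems 2.3, 2.5 and 2.6]{Y21}, numbered as in the arXiv version.

\begin{prop}[Yu]\label{prop:yu}
Let $\om\in(0,N)$. If $\om\notin\zz$, then $\A_\om$ has a minimizer in $\Lambda_\xi$. The only possible collisions of a minimizer are the binary collisions $y(t_i)=0$, and away from them it solves the equations of motion. A minimizer with a collision lies in the $xy$-plane and is $C^0$ block-regularizable.
\end{prop}

Conjecture 2.1 of \cite{Y21} asserts that there are $N>3$, $\om\in(0,N)$ and $\xi$ for which every minimizer has a collision.

Let $N\ge3$ and let $k\in[1,N-1]$ be coprime to $N$. There are a unique integer $1\le j<N/2$ and a unique sign $\iota=\pm1$ with $kj\equiv\iota \pmod N$. Define $\xi^k$ by
$$\xi^k_i=-\sgn\sin(kt_i)\quad(i\ne j),\qquad \xi^k_j=\sgn\sin(kt_j).$$
These are the signs of the rotating polygon $e^{-\J kt}$, with the $j$-th one reversed. Set
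$$I_k=\Big\{\om:\ -\frac23\le\iota j(\om-k)\le\frac15\Big\}\subset(0,N),\qquad \om_k=k-\iota\,\frac{N-2j}{2j(N-j)} .$$

\begin{thm}\label{thm:main}
There is an $N_0$ such that the following holds for every $N\ge N_0$ and every $k\in[1,N-1]$ coprime to $N$.
\begin{enumerate}
\item[(a).] For each $\om\in I_k$, $\A_\om$ has exactly one minimizer $q^\om$ in $\Lambda_{\xi^k}$. It lies in the $xy$-plane, and $\om\mapsto q^\om$ is continuous in $H^1$.
\item[(b).] The set $C_k$ of those $\om\in I_k$ for which $q^\om$ has a collision is non-empty and finite. For $\om\in C_k$, the only collision is $y(t_j)=0$.
\item[(c).] $\max_{\om\in C_k}j\,|\om-\om_k|\to0$ as $N\to\infty$, uniformly in $k$.
\end{enumerate}
In particular, Yu's conjecture is true.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The simplest case is $k=1$. Then $\xi^1=(1,-1,\dots,-1)$, $I_1=[\frac13,\frac65]$, and the collision occurs at $\om=\frac12+o(1)$.
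\item The intervals $I_k$ are disjoint, so collisions occur for at least $\phi(N)$ values of $\om$, where $\phi$ is Euler's function. The ratios $\om/N$ become dense in $[0,1]$ as $N\to\infty$. Thus no interval of values of $\om/N$ is free of collisions for all $N$.
\item Questions (III) and (IV) of \cite{Y21} ask about uniqueness and continuity of minimizers. Property (a) answers both for these constraints and intervals.
\end{enumerate}
\end{rem}

Some lower bound on $N$ is necessary in Theorem \ref{thm:main}.

\begin{thm}\label{thm:three}
Let $N=3$. For all $\om\in(0,3)$ and all $\xi$, every minimizer of $\A_\om$ in $\Lambda_\xi$ is collision-free.
\end{thm}

Under the stronger $D_6$-symmetry, the corresponding statement for the $P_{12}$ family is due to Chenciner \cite{C02}.

Question (I) of \cite{Y21}, on existence, was left open there for integers $\om$ not coprime to $N$. The next result covers all integers in $(0,N)$.

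\begin{thm}\label{thm:exist}
Let $N\ge3$ and let $k\in[1,N-1]$ be an integer. Then $\A_k$ has a minimizer in $\Lambda_\xi$ if and only if neither of the loops $\pm(e^{-\J kt},0)$ belongs to $\Lambda_\xi$.
\end{thm}

\begin{rem}
We do not compute $N_0$. The small parameter in the proof is $1/\log N$, and we cannot say whether collisions occur for $4\le N<N_0$. We also do not know whether $C_k$ is a single point, or whether the collision set is finite for every $\xi$.
\end{rem}

We will use one symmetry. The map
\begin{equation}\label{eq:dual}
(\zt,z)\mapsto(e^{-\J Nt}\bar\zt,z)
\end{equation}
carries $\A_\om$ to $\A_{N-\om}$ and replaces $\xi_i$ by $(-1)^{i+1}\xi_i$. It takes $\xi^k,I_k,\om_k$ to $\xi^{N-k},I_{N-k},\om_{N-k}$ and reverses $\iota$.

\section{Technical lemmas}\label{sec:lemmas}

The first lemma is Chen's extension \cite{Ch08} of a theorem of Gordon \cite{Go77}. It is proved there in the plane. A spatial path reduces to a planar one with the same $|W|$ and the same angle to $W(0)$.

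\begin{lm}\label{lm:gordon}
Let $W\in H^1([0,T],\rr^3)$ and $\theta\in[0,\pi]$. If $W$ vanishes somewhere, or if the angle between $W(0)$ and $W(T)$ is at least $\theta$, then
$$\int_0^T\Big(\frac12|\dot W|^2+\frac\mu{|W|}\Big)dt\ge\frac32(\mu^2\theta^2T)^{1/3}.$$
\end{lm}

The second lemma compares solutions of perturbed Kepler problems that start at or near a collision. Let $\e=(0,-1,0)$, and consider
\begin{equation}\label{eq:kepler}
\ddot W=-\frac W{r^3}+M(s)W,\qquad r=|W|,
\end{equation}
where $M$ is a continuous matrix function of bounded variation.

\begin{dfn}\label{dfn:arc}
An \emph{arc} is a path $W\in H^1([0,T],\rr^3)$ with $\int_0^T ds/r<\infty$ that solves \eqref{eq:kepler} for $s>0$ and satisfies one of the following.
\begin{enumerate}
\item[(i).] $W(0)=-|u|^2\e$ and $\dot W(0)$ is a positive multiple of $u$, where $0\ne u\perp\e$.
\item[(ii).] $W(0)=0$ and $W/r\to\e$ as $s\to0$. In this case we set $u=0$.
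\end{enumerate}
Its \emph{data} are $(u,E_0)$, where $E_0$ is the limit at $s=0$ of the energy $E=\frac12|\dot W|^2-1/r$.
\end{dfn}

The limit exists because $\dot E=MW\cdot\dot W$ is integrable.

\begin{lm}\label{lm:arcs}
There are $L\ge10^4$, $\eta_1>0$ and $C$ with the following property. Let $W_1,W_2$ be arcs on $[0,2L]$ for matrices $M_1,M_2$, whose data $(u_i,E_i)$ satisfy
$$|u_i|+|E_i-\tfrac12|+\sup|M_i|+\Var M_i\le\eta_1 .$$
Put $Y=W_1-W_2$, $b=\sqrt2(u_1-u_2)+(E_1-E_2)\e$ and $\ep=\int_0^{2L}|M_1-M_2|\,ds$. Then:
\begin{enumerate}
\item[(a).] $|Y(L)/L-b|+|\dot Y(L)-b|\le|b|/100+C\ep$;
\item[(b).] $\int_0^L|Y|\,ds\le C(|b|+\ep)$;
\item[(c).] if $W_2$ is the mirror image of $W_1$ under $x\mapsto-x$, then $\int_0^Ls|Y|r_1^{-3}\,ds\le C(|b|+\ep)$.
\end{enumerate}
\end{lm}

\begin{proof}
We use the regularization of Sperling and Burdet \cite{Sp69,Bu67}. Let a prime denote $d/d\tau$, where $ds=r\,d\tau$ and $\tau=0$ at $s=0$. Let $f=MW$, and let $A=|\dot W|^2W-(W\cdot\dot W)\dot W-W/r$ be the Runge--Lenz vector. Then
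\begin{equation}\label{eq:reg}
\begin{gathered}
W''=2EW-A+r^2f,\qquad r''=2Er+1+r\,W\cdot f,\qquad s'=r,\\
E'=f\cdot W',\qquad A'=2(f\cdot W')W-(W\cdot f)W'-(W\cdot W')f .
\end{gathered}
\end{equation}
The initial values at $\tau=0$ are
\begin{gather*}
W=-|u|^2\e,\qquad W'=u\sqrt{2+2E_0|u|^2},\qquad A=-(1+2E_0|u|^2)\e,\\
r=|u|^2,\qquad r'=0,\qquad E=E_0,\qquad s=0 .
\end{gather*}
In case (i) this is immediate. In case (ii), $|\dot W|=O(r^{-1/2})$ and $r$ increases near $0$, so $W\times\dot W=O(sr^2)$. Hence $A+W/r=\dot W\times(W\times\dot W)\to0$, and the same values hold.

In terms of $\Psi=(W,W',r,r',E,A,s)$, system \eqref{eq:reg} reads
$$\Psi'=G_0(\Psi)+G_1(\Psi)M(s).$$
Here $G_0,G_1$ are polynomial, and $|G_1(\Psi)|\le C|W|$ on bounded sets. For $M=0$ and data $(0,\frac12)$ the solution $\Psi_0$ has $W=r_0\e$, with $r_0=\cosh\tau-1$ and $s=\sinh\tau-\tau$.

Fix $L$ for the moment, and let $\tau_*$ be the value of $\tau$ at which $s=3L/2$ along $\Psi_0$. By Gronwall's inequality, $\Psi_i=\Psi_0+O(\eta_1)$ on $[0,\tau_*]$. Write $\Xi=\Psi_1-\Psi_2$. For any function $g$ of bounded variation,
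\begin{equation}\label{eq:BV}
\int|g(s)-g(s+\sigma(s))|\,ds\le2\sup|\sigma|\,\Var g .
\end{equation}
Since $r_1d\tau=ds_1$, it follows that
$$\int_0^{\tau_*}r_1\,|M_1(s_1)-M_2(s_2)|\,d\tau\le\ep+2\eta_1\sup|\Xi| .$$
Therefore
$$\Xi(\tau)=\Xi(0)+\int_0^\tau dG_0(\Psi_0)\,\Xi\,d\tau+O(\ep+\eta_1\sup|\Xi|).$$
For small $\eta_1$, Gronwall's inequality gives $\sup|\Xi|\le C(|b|+\ep)$. It also shows that $\Xi$ equals the solution of the unperturbed variational equation up to $O(\ep+\eta_1|b|)$.

At $s=L$ we have $s'>0$. So, with an error of the same size, $(Y,\dot Y)(L)$ equals the first variation of $(W,\dot W)(L)$ in the unperturbed problem. By \eqref{eq:reg} for the $u$-variation, and by the scaling $r=(2E)^{-1}r_0((2E)^{3/2}s)$ for the $E$-variation, the first variation of $W$ is
$$\sqrt2(u_1-u_2)\sinh\tau+(E_1-E_2)(3s\dot r_0-2r_0)\,\e .$$
As $s\to\infty$, each of the functions $\sinh\tau$ and $3s\dot r_0-2r_0$ is asymptotic to $s$, and its $s$-derivative tends to $1$. Choosing first $L$ large and then $\eta_1$ small proves (a).

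Property (b) follows from the bound on $\Xi$ and from \eqref{eq:BV} applied to $g=W_2$.

In (c) the two arcs have the same $r(\tau)$ and $s(\tau)$, and $Y(0)=0$. So $|Y|\le C(|b|+\ep)\tau$. Moreover $r''\ge1$, whence $r\ge\tau^2/2$ and $s\le\tau r$. The integral is therefore at most $C(|b|+\ep)\int_0^{\tau_*}\tau^2r^{-1}d\tau$.
\end{proof}

\section{Coercivity at integer angular velocities}\label{sec:coercive}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $q_*=(e^{-\J kt},0)$. Write $q=\lambda q_*+v$ with $\lambda\in\rr$ and $v$ orthogonal to $q_*$ in $L^2$. The kinetic part of $\A_k$ does not depend on $\lambda$, and it controls $\|v\|_{H^1}^2$.

If $|\lambda|$ is unbounded along a minimizing sequence, a subsequence of $q/|\lambda|$ converges uniformly to $q_*$ or $-q_*$. That loop then belongs to $\Lambda_\xi$. Otherwise the sequence is bounded in $H^1$, and a minimizer exists by weak lower semicontinuity.

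Conversely, suppose that $q_*\in\Lambda_\xi$; the case of $-q_*$ is the same. Let $q\in\Lambda_\xi$ have finite action. Then $q+\lambda q_*\in\Lambda_\xi$ for $\lambda>0$. The kinetic part and the potential terms with $N\mid kl$ do not depend on $\lambda$. The other terms, which include $l=1$, are positive at $\lambda=0$ and tend to $0$ as $\lambda\to\infty$. So $q$ is not a minimizer.
\end{proof}

\section{The three-body problem}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By \eqref{eq:dual} and the symmetry $\zt\mapsto-\zt$, we may assume $\xi=(1,-1)$. Put $w(s)=q(s+\pi/3)-q(s-\pi/3)$ and $W=e^{\J\om s}w$. Then
\begin{equation}\label{eq:w}
w(-s)=-\R w(s),\qquad w(s)+w(s+2\pi/3)+w(s-2\pi/3)=0 .
\end{equation}
The constraints say that the $y$-components of $w(0)$ and $w(\pi)$ are nonnegative. Comparing Fourier coefficients gives
$$\A_\om(q)\ge\int_0^{2\pi}\Big(\frac12|\dot W|^2+\frac3{|W|}\Big)ds .$$
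Every $w$ satisfying \eqref{eq:w} comes from a loop for which equality holds, namely $q(t)=\frac13(w(t-\pi/3)-w(t+\pi/3))$.

\emph{Lower bound.} Suppose that a minimizer has a collision. By Proposition \ref{prop:yu}, $w(0)=0$ or $w(\pi)=0$. After a shift of $s$ by $\pi$ if necessary, $w(0)=0$. Then \eqref{eq:w} shows that $w(2\pi/3)$ lies in the $xz$-plane and $w(\pi)$ lies on the $y$-axis. Put $\nu=\frac32-\om$. The angle between $W(2\pi/3)$ and $W(\pi)$ is at least $|\nu|\pi/3$, unless one of them vanishes.

Apply Lemma \ref{lm:gordon} on $[0,2\pi/3]$ with $\theta=\pi$, and on $[2\pi/3,\pi]$ with $\theta=|\nu|\pi/3$. With $a_0=3^{5/3}\pi$ and $c_0=(2/3)^{1/3}$, we get
$$\Big(\frac{\A_\om(q)}{a_0}\Big)^3\ge f(\nu):=\Big(c_0+\frac{|\nu|^{2/3}}3\Big)^3=\frac23+c_0^2|\nu|^{2/3}+\frac{c_0}3|\nu|^{4/3}+\frac{\nu^2}{27}.$$
Note that $0.8735<c_0<0.8736$.

\emph{Upper bound.} For an admissible $w$, let $K_w$ and $U_w$ be the mean values of $|\dot W|^2$ and $1/|W|$. The best multiple of $w$ has action $a_0(K_wU_w^2)^{1/3}$. It suffices to find $w$ with $K_wU_w^2<f(\nu)$.

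For $1\le\om<3$ take $w=(\J e^{-2\J s},0)$, so that $K_wU_w^2=(2-\om)^2\le1$. If $|\nu|\ge8/27$, then $f(\nu)>\frac23+\frac34\cdot\frac49=1$. Otherwise $(2-\om)^2<0.64<f(\nu)$.

For $0<\om<1$ take
$$w=\Big(\frac\J4\big((1+\om)^2e^{-2\J s}+(1-\om)^2e^{2\J s}\big),\ \sqrt{2(1-\om^2)}\,\sin s\Big).$$
The coefficients are chosen so that $|w|=1-\frac12(1-\om^2)\cos2s$. Hence
$$K_w=\frac{12+\om^2-6\om^4+\om^6}8,\qquad U_w^2=\frac4{(1+\om^2)(3-\om^2)},$$
and
$$K_wU_w^2=2-\om^2-\frac{\om^2(1-\om^2)^2}{2(1+\om^2)(3-\om^2)}\le2-\om^2 .$$
Let $\gamma(\nu)=f(\nu)-2+(\frac32-\nu)^2$ on $[\frac12,\frac32]$. Then $\gamma(1)>0.007$, $|\gamma'(1)|<0.03$, and $\gamma''\ge2-\frac29c_0^2\,2^{4/3}>1$. So $\gamma>0.007-\frac12(0.03)^2>0$, as required.
\end{proof}

\section{Minimizers near a regular polygon}\label{sec:ring}

We now begin the proof of Theorem \ref{thm:main}. By \eqref{eq:dual} we may assume $\iota=1$. Minimizers exist for all $\om\in I_k$, by Proposition \ref{prop:yu} and Theorem \ref{thm:exist}. Set
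\begin{gather*}
h=\frac{2\pi}N,\qquad n=\frac Nj>2,\qquad\beta=\frac n{n-1}\in(1,2),\\
\al=1+j(\om-k)\in\Big[\frac13,\frac65\Big],\qquad\dl=1-\al .
\end{gather*}
Then $\al-\beta/2=j(\om-\om_k)$.

We first change variables so that neighbours on the polygon are one time unit apart. Put $t=jhs$, and replace $(\zt,z)$ by a positive multiple of $(e^{-\J hs}e^{\J kt}\zt(t),z(t))$. We call the new loop $q(s)$ again. It belongs to the space $\cH$ of $H^1_{\rm loc}$ curves such that $q(-s)=\R q(s)$, the functions $e^{\J hs}\zt$ and $z$ are $n$-periodic, and $z$ has mean zero.

Integrals without limits, and $L^p$-norms, are taken over one period $n$. Define
\begin{gather*}
Dq=(\dot\zt+\J\al h\zt,\dot z),\qquad\|q\|^2=\int|Dq|^2,\\
\Delta_lq(s)=q(s+\tfrac l2)-q(s-\tfrac l2),\qquad r_l=|\Delta_lq| .
\end{gather*}
The sum $\sum_l'$ runs over $1\le l\le N/2$, and the term $l=N/2$, if present, is halved.

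Since $kj\equiv1\pmod N$, a shift of $s$ by $l$ corresponds to a shift of $t$ by $jlh$, with no additional rotation. So, for any $\kp>0$, a suitable choice of the multiple turns $\A_\om$ into a positive multiple of
$$F(q)=\frac12\|q\|^2+\kp\Sl\int\frac1{r_l}.$$
The $j$-th constraint becomes $y(1/2)\ge0$, and the collision $y(t_j)=0$ becomes $r_1(0)=0$. The collisions $y(t_i)=0$ with $i\ne j$ become $r_l(s)=0$ with $l\ne1$ or $s\in\frac n2+n\zz$.

The polygon becomes $Q=(h^{-1}e^{-\J hs},0)$. Its mutual distances are $d_l=\frac2h\sin\frac{lh}2\in[2l/\pi,l]$. We choose $\kp$ by
\begin{equation}\label{eq:kappa}
\kp\,n\Sl\frac1{d_l}=\Theta:=n\dl^2+\beta .
\end{equation}
Thus $\Theta\ge1$, $\Theta/n=\dl^2+\beta-1\le2$ and $\kp\le C/\log N$. Since $\beta-1=1/(n-1)$, we also have
\begin{equation}\label{eq:short}
\kp\sideset{}{'}\sum_{l\le n}\frac1{d_l}\le\dl^2+\frac{C\log(2n)}{(n-1)\log N}\le\dl^2+\frac C{\log N}.
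\end{equation}

Let $\cH_0\subset\cH$ be the $L^2$-orthogonal complement of $Q$, and write $q=\rho Q+v$ with $v\in\cH_0$. Define the quadratic forms
$$K(v)=\kp\Sl d_l^{-3}\int|\Delta_lv|^2,\qquad G(v)=\|v\|^2-K(v).$$

Let $\chi$ be the odd $n$-periodic function with $\chi(s)=s$ on $[0,\frac12]$ which is affine on $[\frac12,\frac n2]$. Put $\psi(s)=s-\chi(s)$. Thus $\dot\psi=0$ within distance $\frac12$ of $n\zz$, and $\dot\psi=\beta$ elsewhere. Our model for the minimizer is $Q+\vp$, where
$$\vp=\Big(\frac2h\tan\frac h2\cdot\J\chi(s)e^{-\J hs},\,0\Big)\in\cH_0 .$$
Its $y$-component vanishes at $s=\frac12$, since $y_\vp(\frac12)=-y_Q(\frac12)=d_1/2$. Consider the convex set
$$\cU_\eta=\{\rho Q+v:\ |\rho-1|+\|v-\vp\|\le\eta\}.$$

From now on $c,C>0$ are absolute constants, $\eta$ is small and $N$ is large. The symbol $o(1)$ denotes a quantity that tends to $0$ as $N\to\infty$ and $\eta\to0$, uniformly in $k$, $\al$ and $q\in\cU_\eta$. Note that $h\sqrt n=o(1)$.

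\begin{lm}\label{lm:forms}
For $v\in\cH_0$ the following hold.
\begin{enumerate}
\item[(a).] $\|v\|_{L^2}\le n\|v\|$, $\|\dot v\|_{L^2}\le C\|v\|$, $\sup|v|\le C\sqrt n\|v\|$ and $|\Delta_lv|\le C\sqrt l\,\|v\|$.
\item[(b).] $\frac13\|v\|^2\le G(v)\le\|v\|^2$.
\item[(c).] $\int|D\vp|\le C$, $K(\vp)=o(1)$, $G(\vp)=\beta+o(1)$, and the bilinear form of $G$ satisfies $G(\vp,v)=2\beta y_v(\frac12)+o(1)\|v\|$.
\end{enumerate}
\end{lm}

\begin{proof}
The horizontal Fourier modes of $v$ are $e^{\J mhs}$ with $m\equiv-1\pmod j$ and $m\ne-1$. On such a mode, $D$ is multiplication by $\J(m+\al)h$. For these $m$,
$$|m+\al|\ge\frac j3,\qquad|m|\le\frac52|m+\al|,\qquad|\dl||m|\le\frac45|m+\al| .$$
The vertical modes have $0\ne m\in j\zz$, and satisfy the same inequalities with $m$ in place of $m+\al$. This gives the first two bounds in (a), and the other two follow from them.

Since $|\sin m\theta|\le|m\sin\theta|$, we have $\|\Delta_lv\|_{L^2}\le d_l\|\dot v\|_{L^2}$. Use this for $l\le n$, and use $\|\Delta_lv\|_{L^2}\le2n\|v\|$ for $l>n$. By \eqref{eq:short},
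$$K(v)\le(\dl^2+o(1))\|\dot v\|_{L^2}^2+C\kp\|v\|^2\le\Big(\frac{16}{25}+o(1)\Big)\|v\|^2 .$$
This proves (b).

For (c), note that $|\vp|\le C$ and $\int(|\dot\vp|+|D\vp|)\le C$. Hence $\int|\Delta_l\vp|^2\le Cl$, so $K(\vp)\le C\kp$. By the Cauchy--Schwarz inequality, $K(\vp,v)=o(1)\|v\|$. Write the horizontal part of $v$ as $e^{-\J hs}f$. The function $\operatorname{Im}f$ is odd and $n$-periodic. Up to errors $O(h\sqrt n)\|v\|$,
$$\int D\vp\cdot Dv=\int\dot\chi\operatorname{Im}\dot f=2\beta\operatorname{Im}f(\tfrac12)=2\beta y_v(\tfrac12).$$
Taking $v=\vp$ gives the value of $G(\vp)$.
\end{proof}

We call the set of $(l,s)$ with $l=1$ and $\dist(s,n\zz)<\frac12$ the \emph{encounter}.

\begin{lm}\label{lm:geom}
For $q\in\cU_\eta$ the following hold.
\begin{enumerate}
\item[(a).] $h\sup|q-Q|=o(1)$. In $L^2$ of any interval of length $1$,
$$\dot q=(-\J e^{-\J hs}\dot\psi,0)+o(1),\qquad Dq=(-\J e^{-\J hs}(\dot\psi-\al),0)+o(1).$$
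\item[(b).] $|\Delta_lq-\Delta_lQ|\le(o(1)+Cl^{-1/2})d_l$. Outside the encounter, $r_l(s)\ge cl$.
\item[(c).] Let $0\le s\le\frac12$ and $a\in\frac12+\zz$ with $\frac32\le|a|\le\frac N2$. Then the segment joining $q(s-\frac12)$ to $q(s+\frac12)$ is at distance at least $c|a|$ from $q(s+a)$.
\end{enumerate}
\end{lm}

\begin{proof}
Property (a) and the first half of (b) follow from Lemma \ref{lm:forms}(a) and the definition of $\vp$. They imply the remaining claims when $l$ and $|a|$ exceed some absolute constant. For bounded $l$, property (a) gives
$$\Delta_lq(s)=(-\J e^{-\J hs}\Delta_l\psi(s),0)+o(1).$$
The function $\psi$ is nondecreasing, $\Delta_l\psi\ge1$ for $l\ge2$, and $\Delta_1\psi(s)=\beta\min(\dist(s,n\zz),1)$. This gives the rest of (b), and (c).
\end{proof}

In particular, the constraints with $i\ne j$ are never active in $\cU_\eta$.

\begin{prop}\label{prop:locate}
Given $\eta>0$, every minimizer lies in $\cU_\eta$ once $N$ is large enough. Moreover, it satisfies $\kp\int_0^{1/2}ds/r_1=o(1)$.
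\end{prop}

\begin{proof}
The function $\Phi(X)=X^{-1/2}-\frac32+\frac X2$ is convex and nonnegative, and it vanishes only at $X=1$. We have
$$\frac1r=\frac3{2d}-\frac{r^2}{2d^3}+\frac1d\Phi\Big(\frac{r^2}{d^2}\Big),\qquad\int r_l^2=n\rho^2d_l^2+\int|\Delta_lv|^2 .$$
Together with \eqref{eq:kappa}, this gives the exact formula
\begin{equation}\label{eq:exact}
F(q)-\frac32\Theta=\frac12\big(G(v)-\beta\rho^2\big)+\cR,\qquad\cR:=\kp\Sl\frac1{d_l}\int\Phi\Big(\frac{r_l^2}{d_l^2}\Big).
\end{equation}
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\cR\ge\Theta\,\Phi\big(\rho^2+K(v)/\Theta\big).
\end{equation}

\emph{A test loop.} Let $z_*$ be even and $n$-periodic with mean zero, with $\dot z_*=|s-\frac12|^{-1/3}$ on $(0,1)$ and $\dot z_*=0$ on $(1,\frac n2)$. Take $q=Q+\vp+\sqrt\kp\,(0,z_*)$.

In the original variables, its horizontal part is a positive multiple of $e^{-\J kt}(1+2\J\chi\tan\frac h2)$. For $t\in[0,\pi]$ the argument of the last factor lies in $[0,\pi/N]$, and it equals $\pi/N$ only at $t_j$. Modulo $\pi$, the angle $kt_i$ is one of $\pi/N,\dots,(N-1)\pi/N$, and it is $\pi/N$ only for $i=j$. So $y(t_j)=0$, and $y(t_i)$ has the sign $\xi_i^k$ for $i\ne j$. The loop is admissible.

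Outside the encounter, $\Phi(r_l^2/d_l^2)\le C|\Delta_lv|^2/d_l^2$ by Lemma \ref{lm:geom}(b). For $|s|\le\frac12$ we have $r_1(s)\ge3\sqrt\kp\,|s|^{2/3}$. Hence $\cR\le CK(v)+C\sqrt\kp=o(1)$. Also $G(v)=\beta+o(1)$. So for every minimizer, the left side of \eqref{eq:exact} is at most $o(1)$.

\emph{The sign of $\rho$.} Let $q=\rho Q+v$ be a minimizer, and suppose $\rho<0$. Choose $i$ with $ki\equiv\lfloor N/2\rfloor\pmod N$. Then $i\ne j$ and $|\sin kt_i|\ge\frac12$. The $i$-th constraint gives $|\rho|\le2h\sup|v|=o(1)\|v\|$. By \eqref{eq:exact} and Lemma \ref{lm:forms}(b), the quantities $\|v\|$, $\rho$ and $\cR$ are all $o(1)$. This contradicts \eqref{eq:jensen}, so $\rho\ge0$.

\emph{Conclusion.} The $j$-th constraint says that $w=v-\rho\vp$ has $y_w(\frac12)\ge0$. In particular $\rho\le C\|v\|$. So
$$\Theta\rho^2\le C(n\dl^2\rho^2+\|v\|^2)=C\|q\|^2\le C\Theta,$$
and $\rho$ is bounded. By Lemma \ref{lm:forms},
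$$G(v)=\rho^2G(\vp)+2\rho\,G(\vp,w)+G(w)\ge\beta\rho^2+\frac14\|w\|^2-o(1).$$
Now \eqref{eq:exact} shows that $\|w\|$ and $\cR$ are $o(1)$. Then $K(v)=o(1)$, and \eqref{eq:jensen} gives $\rho=1+o(1)$. The last claim follows from $\cR=o(1)$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

In the non-rotating frame the masses are at $X_a(s)=e^{\J\al hs}q(s+a)$. Here $a$ runs over $\frac12+\zz$ modulo $N$, and we choose representatives with $|a|\le N/2$. The Euler--Lagrange equation of $F$ is Newton's equation for the $X_a$, with gravitational constant $\kp$.

For $0\le s\le\frac12$ put
$$W=X_{1/2}-X_{-1/2},\qquad Z=\tfrac12(X_{1/2}+X_{-1/2}),\qquad r=|W|=r_1,\qquad\mu=2\kp .$$
The pair $(W,Z)$ encodes $q$ on $[-1,1]$. We have $W(0)=-2y(\frac12)\e$ and $Z(0)\perp\e$. By Lemma \ref{lm:geom}(a), in $H^1([0,\frac12])$,
\begin{equation}\label{eq:WZ}
W=\beta s\,\e+o(1),\qquad Z-Z(0)=(\tfrac\beta2-\al)s\,\e+o(1),\qquad hZ=(1,0,0)+o(1).
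\end{equation}

Let $P$ be the potential part of $F$ with the encounter removed. Then
\begin{equation}\label{eq:split}
F(q)=\int_0^{1/2}\Big(\frac12|\dot W|^2+\frac\mu r+2|\dot Z|^2\Big)ds+\int_1^{n/2}|Dq|^2ds+P(q).
\end{equation}
By Lemma \ref{lm:geom}(b), $P$ is smooth on $\cU_\eta$. Vertical translations do not affect $F$, so we ignore the normalization of $z$ when we deform a loop.

The equation of motion for $W$ is
\begin{equation}\label{eq:W}
\ddot W=-\mu\frac W{r^3}+M(s)W,
\end{equation}
where
\begin{equation}\label{eq:M}
M=\kp\sum_{|a|>1/2}\int_0^1\Big(\nabla^2\frac1{|\cdot|}\Big)\big(\theta X_{1/2}+(1-\theta)X_{-1/2}-X_a\big)\,d\theta .
\end{equation}
Lemma \ref{lm:geom}(a) and (c) give $\sup|M|+\Var M\le C\kp$.

\begin{dfn}
A loop $q\in\cU_\eta$ of finite action is a \emph{regular solution} if $r>0$ on $(0,\frac12]$, the Euler--Lagrange equation holds for $s\notin\pm\frac12+n\zz$, and one of the following is true.
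\begin{enumerate}
\item[(i).] $y(\frac12)>0$, and the equation holds for all $s$.
\item[(ii).] $y(\frac12)=0$, $W/r\to\e$ as $s\to0^+$, and $\dot Z(0^+)$ is parallel to $\e$.
\end{enumerate}
\end{dfn}

\begin{lm}\label{lm:regular}
Every minimizer is a regular solution.
\end{lm}

\begin{proof}
By Propositions \ref{prop:yu} and \ref{prop:locate}, we only have to check (ii) when $W(0)=0$. The condition on $\dot Z(0^+)$ is the natural boundary condition for variations of $Z$. The condition on $W/r$ is a case of \cite[Lemma 3.1]{Y21}; see also \cite{CY26}. Here is a short proof, in which the constants may depend on $q$.

The energy of \eqref{eq:W} is bounded. So, as $s\to0$, the first derivative of $r^2$ tends to $0$ and the second tends to $\infty$. Hence $s\le r(s)$ for small $s$. Fix such an $s$, and put $r=r(s)$ and $\sigma=\frac12(r+W(s)\cdot\e)$.

The Kepler action of $W$ on $[0,s]$ is at least $\int\sqrt{2\mu/r}\,|dr|\ge\sqrt{8\mu r}$. Consider the zero-energy Kepler parabola through $W(s)$ whose pericentre lies on the ray $-\rr_{\ge0}\e$. It reaches $W(s)$ from the pericentre in time $O(r^{3/2})$, with action $\sqrt{8\mu\sigma}$. Replace $W|_{[0,s]}$ by this parabola, reparametrize the rest of $W$ affinely, and keep $Z$ fixed.

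The new loop is admissible. By \eqref{eq:BV}, $W$ changes by $O(r)$ in $L^1$, so $P$ changes by $O(r)$. The Kepler action of the reparametrized part also changes by $O(r)$. Minimality now gives $\sqrt r-\sqrt\sigma=O(r)$. So $\sigma/r\to1$, which means $W/r\to\e$.
\end{proof}

\begin{lm}\label{lm:data}
A regular solution satisfies
$$r(s)\ge\frac s2,\qquad E:=\frac12|\dot W|^2-\frac\mu r=\frac{\beta^2}2+o(1),\qquad r(0)=o(\mu).$$
\end{lm}

\begin{proof}
On $[\frac14,\frac12]$ we have $\ddot W=O(\kp)$, so $\dot W=\beta\e+o(1)$ uniformly there by \eqref{eq:WZ}. Since $\dot E=MW\cdot\dot W$, we get $E=\beta^2/2+o(1)$ on all of $(0,\frac12]$. Next,
$$\frac12\frac{d^2}{ds^2}r^2=2E+\frac\mu r+W\cdot MW\ge\frac14 .$$
The first derivative of $r^2$ vanishes at $0$, in case (i) by symmetry. Hence $r\ge s/2$. It follows that $|\ddot W|\le4\mu s^{-2}+C\kp$, and so $\dot W(\sqrt\mu)=\beta\e+o(1)$.

It remains to bound $r(0)$ in case (i). The vector $A=|\dot W|^2W-(W\cdot\dot W)\dot W-\mu W/r$ satisfies $|\dot A|\le C\kp|\dot W|$. Therefore
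$$A(\sqrt\mu)=A(0)+o(\mu)=-\big(\mu+2E(0)r(0)\big)\e+o(\mu).$$
But $|A\cdot\dot W|\le\mu|\dot W|$ at all times. At $s=\sqrt\mu$ this gives $r(0)=o(\mu)$.
\end{proof}

Now measure length in units of $\mu/\beta^2$ and time in units of $\mu/\beta^3$. By Lemma \ref{lm:data}, $W$ becomes an arc satisfying the hypothesis of Lemma \ref{lm:arcs}. Put $s_0=L\mu/\beta^3$.

For two such arcs with the same $\mu$, let $Y=W_1-W_2$ and $\ep=\int_0^{1/2}|M_1-M_2|\,ds$. Let $b$ be $\beta$ times the vector in Lemma \ref{lm:arcs}. In the present units that lemma reads
\begin{gather}
|Y(s_0)/s_0-b|+|\dot Y(s_0)-b|\le|b|/100+C\mu\ep,\label{eq:a}\\
\int_0^{s_0}|Y|\,ds\le C\mu^2(|b|+\mu\ep),\label{eq:b}\\
\int_0^{s_0}s|Y|r_1^{-3}ds\le C(|b|+\mu\ep)\quad\text{for mirror images}.\label{eq:c}
\end{gather}

\begin{prop}\label{prop:unique}
For small $\eta$ and large $N$, there is at most one regular solution in $\cU_\eta$.
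\end{prop}

\begin{proof}
Let $q_1,q_2$ be regular solutions, and put $w=q_1-q_2$. Within this proof, $r_1$ and $r_2$ denote $|W_1|$ and $|W_2|$. Modify $w$ near the encounter as follows: keep $Z_1-Z_2$, and on $[0,s_0]$ replace $Y$ by $\tilde Y(s)=sY(s_0)/s_0$. On $[s_0,\frac12]$ set $\tilde Y=Y$. Call the result $\tilde w=\tilde\rho Q+\tilde v$, and put
$$\cN^2=\Theta\tilde\rho^2+\|\tilde v\|^2 .$$
Then
$$\int_0^{1/2}|\dot{\tilde Y}|^2ds\le\|\tilde w\|^2\le\cN^2,\qquad|Y(s_0)|^2\le s_0\cN^2,\qquad|\Delta_l\tilde w|\le Cl\cN .$$

\emph{Step 1: the modification is small.} By \eqref{eq:a} and \eqref{eq:b}, $\|w-\tilde w\|_{L^1}=o(\cN+\ep)$. By \eqref{eq:M} and Lemma \ref{lm:geom}(c), applied along the segment from $q_1$ to $q_2$,
$$\ep\le C\kp\sum_ll^{-4}\big(l\cN+\|w-\tilde w\|_{L^1}\big).$$
Hence
\begin{equation}\label{eq:small}
\ep+\|w-\tilde w\|_{L^1}+\int_0^{s_0}|Y|\,ds=o(\cN).
\end{equation}

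\emph{Step 2: convexity outside the encounter.} Let $H$ be the average of the Hessian of $P$ along the same segment. Put $\nu_l=\Delta_lQ/d_l$, which is a unit vector. By Lemma \ref{lm:geom}(b),
$$H(\tilde w,\tilde w)\ge\kp\Sl d_l^{-3}\int\Big(3(\nu_l\cdot\Delta_l\tilde w)^2-\big(1+o(1)+Cl^{-1/2}\big)|\Delta_l\tilde w|^2\Big).$$
The term $Cl^{-1/2}$ also accounts for the removed encounter.

Since $\int\nu_l\cdot\Delta_l\tilde w=n\tilde\rho d_l$, the first term contributes at least $3\Theta\tilde\rho^2$. The term with coefficient $1$ contributes $-\Theta\tilde\rho^2-K(\tilde v)$. The errors are at most
$$o(\cN^2)+C\kp\sum_ll^{-3/2}(n\tilde\rho^2+\|\tilde v\|^2)=o(\cN^2),$$
because $\kp n\le C\Theta/\log N$. By Lemma \ref{lm:forms}(b),
\begin{equation}\label{eq:coercive}
\|\tilde w\|^2+H(\tilde w,\tilde w)\ge\big(\tfrac13-o(1)\big)\cN^2 .
\end{equation}

\emph{Step 3: the energy identity.} Multiply the equation for $q_i$ by $\tilde w$ and integrate by parts, using \eqref{eq:split}. No boundary terms arise at a collision: $\tilde Y=O(s)$, $\dot W_i=O(r_i^{-1/2})$, $r_i\ge s/2$, and $\dot Z_i(0^+)$ is parallel to $\e$. We obtain
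$$\int Dq_i\cdot D\tilde w+dP(q_i)\tilde w-\mu\int_0^{1/2}\frac{W_i\cdot\tilde Y}{r_i^3}\,ds=0 .$$
Subtract the two identities and use \eqref{eq:W} on $[0,s_0]$. This gives
\begin{align*}
\|\tilde w\|^2+H(\tilde w,\tilde w)={}&H(\tilde w-w,\tilde w)+\int_0^{s_0}(M_1W_1-M_2W_2)\cdot\tilde Y\,ds\\
&+\Big(\frac{Y(s_0)}{s_0}-\dot Y(s_0)\Big)\cdot Y(s_0)+\mu\int_{s_0}^{1/2}\Big(\frac{W_1}{r_1^3}-\frac{W_2}{r_2^3}\Big)\cdot Y\,ds .
\end{align*}
The first two terms on the right are $o(\cN^2)$ by \eqref{eq:small}. The third is at most $(\frac1{50}+o(1))\cN^2$ by \eqref{eq:a}. For the last, note that
\begin{align*}
\Big(\frac{W_1}{r_1^3}-\frac{W_2}{r_2^3}\Big)\cdot Y&=\frac{r_1^{-3}+r_2^{-3}}2|Y|^2+\frac{(r_1^{-3}-r_2^{-3})(r_1^2-r_2^2)}2\\
&\le\frac{8|Y|^2}{s^3}.
\end{align*}
Since $\mu/s\le8/L$ for $s\ge s_0$, Hardy's inequality bounds the last term by
$$\frac{64}L\int_0^{1/2}\frac{|\tilde Y|^2}{s^2}\,ds\le\frac{256}L\cN^2\le0.03\,\cN^2 .$$
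Comparison with \eqref{eq:coercive} gives $\cN=0$. Then $q_1=q_2$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Uniqueness follows from Proposition \ref{prop:locate}, Lemma \ref{lm:regular} and Proposition \ref{prop:unique}. The map $z\mapsto-z$ preserves the problem, so the minimizer has $z\equiv0$.

Let $\om'\to\om$ in $I_k$. By Proposition \ref{prop:locate}, the loops $q^{\om'}$ are bounded in $H^1$. By lower semicontinuity, every weak limit minimizes $\A_\om$, so it equals $q^\om$, and the actions converge. The kinetic and potential parts are each lower semicontinuous, so each of them converges. Hence the convergence is strong.
\end{proof}

\section{Passing through a collision}\label{sec:collision}

In this section $q$ is the minimizer, which is planar. Define
$$g=\frac h2|q|^2,\qquad\Gamma=\kp\int_0^{1/2}\frac{s\,|\Delta_1g(s)|}{r^3}\,ds .$$
The function $g$ is even and $n$-periodic. Up to a constant, it is approximately the radial displacement from the polygon. We have $\Delta_1g=hZ\cdot W$, so $\Gamma$ is finite, because $s\le2r$ and the action is finite.

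\begin{lm}\label{lm:radial}
For all $s$, $|g(s)-g(0)|\le C(1+|s|)^2(h+\Gamma)$. Moreover,
$$g(1)-g(0)=\frac h8(2\al-\beta)(4-\beta)+o(h)+O(\Gamma).$$
\end{lm}

\begin{proof}
\emph{Step 1: an equation for $p=\dot g$.} Let $\vartheta$ be even, $n$-periodic and Lipschitz. For small $|\lambda|$ the loop $(1+\lambda\vartheta)q$ is admissible. Its mutual distances are those of $q$ times $1+O(\lambda)$, because $\Delta_1\vartheta(s)=O(s)=O(r)$ on $[0,\frac12]$. So we may differentiate $F$ under the integral at $\lambda=0$. This gives
\begin{equation}\label{eq:LJ}
\int\dot\vartheta\,p+h\int\vartheta\,(|Dq|^2-U)=\kp\Sl\int r_l^{-3}\,\Delta_l\vartheta\,\Delta_lg,
\end{equation}
where $U(s)=\frac\kp2\sum_{l=1}^{N-1}|q(s+l)-q(s)|^{-1}$.

Let $a_l=r_l^{-3}$ outside the encounter and $a_l=0$ on it. Define
\begin{gather*}
B_lf(s)=\int_{s-l/2}^{s+l/2}f,\qquad Tf=\kp\Sl B_l(a_lB_lf),\\
V(s)=h\int_0^s(|Dq|^2-U).
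\end{gather*}
Let $S$ be the odd $n$-periodic function that vanishes on $[1,\frac n2]$ and is given on $(0,1)$ by
$$S(s)=\kp\int_{|s-1/2|}^{1/2}\frac{\Delta_1g}{r^3}.$$
Then $\|S\|_{L^1}\le4\Gamma$. Taking $\vartheta=1$ in \eqref{eq:LJ} shows that the odd function $V$ is $n$-periodic. Since $\Delta_l\vartheta=B_l\dot\vartheta$ and $B_l$ is symmetric, \eqref{eq:LJ} becomes
\begin{equation}\label{eq:p}
p=V+Tp+S .
\end{equation}

\emph{Step 2: the function $V$.} By Lemma \ref{lm:geom}(b) and \eqref{eq:kappa}, the terms of $U$ outside the encounter add up to $\Theta/n+o(1)=\dl^2+\beta-1+o(1)$. By Proposition \ref{prop:locate}, the remaining term is $o(1)$ in $L^1$. Next,
$$|Dq|^2=\dl^2+o(1)+O(|Dv|+|Dv|^2),\qquad\int_0^s|Dv|\le C+\eta\sqrt s$$
for $0\le s\le n/2$. Since $(\beta-1)n\le2$, we obtain
\begin{equation}\label{eq:V}
|V(s)|\le Ch+o(h)|s|\quad\text{for all }s .
\end{equation}
On $[0,1]$ we use Lemma \ref{lm:geom}(a). Up to $o(1)$ in $L^1$,
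$$|Dq|^2-U=(\dot\psi-\al)^2-\dl^2-\beta+1 .$$
The right side equals $2\al-\beta$ on $(0,\frac12)$ and $(2\al-\beta)(1-\beta)$ on $(\frac12,1)$. Hence
\begin{equation}\label{eq:intV}
\int_0^1V=\frac h8(2\al-\beta)(4-\beta)+o(h).
\end{equation}

\emph{Step 3: the operator $T$.} Let $f$ be odd and $n$-periodic. Then so is $B_lf$, and $B_lf(s)=\int_{|l/2-s|}^{l/2+s}f$ for $s\ge0$. It follows that
\begin{gather*}
|B_lf|\le\|f\|_{L^1},\qquad|B_lf(s)|\le\min(l,n,2|s|)\sup|f|,\\
\sup_s\frac{|B_lf(s)|}{|s|}\le\min(l,n)\sup_s\frac{|f(s)|}{|s|}.
\end{gather*}
For the last bound with $n$, note that $\sup|f|\le\frac n2\sup|f(s)/s|$.

Also $a_l\le(1+o(1)+Cl^{-1/2})d_l^{-3}$ and $l^2d_l^{-3}\le d_l^{-1}+Clh^2$. So \eqref{eq:short} gives
$$\kp\Sl\min(l,n)^2\sup a_l\le\dl^2+o(1)\le\frac12 .$$
Thus $T$ has norm at most $\frac12$ for each of the two norms $\sup|f|$ and $\sup|f(s)/s|$. Furthermore,
\begin{equation}\label{eq:T}
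\sup|Tf|\le C\kp\|f\|_{L^1},\qquad\sup_{[0,1]}|Tf|\le C\kp\sup|f| .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:p} and \eqref{eq:T}, the function $p_0=p-S$ is bounded, and it solves $p_0=V+TS+Tp_0$. By \eqref{eq:V} and truncation, $V+TS$ is the sum of two odd periodic functions, bounded by $C(h+\Gamma)$ and by $o(h)|s|$ respectively. Summing the Neumann series, we get $p_0=p_1+p_2$ with
$$|p_1|\le C(h+\Gamma),\qquad|p_2|\le o(h)|s| .$$
This proves the first claim.

On $[0,1]$, the functions $TS$, $Tp_1$ and $Tp_2$ are all $o(h+\Gamma)$. So $p=V+S+o(h+\Gamma)$ there, and \eqref{eq:intV} gives the second claim.
\end{proof}

Since $q$ is planar, the datum of its arc has the form $u=(u_x,0,0)$. Put $b_x=\sqrt2\,\beta u_x$. Then $b_x=0$ exactly when $q$ has a collision. Otherwise $b_x$ has the sign of $\dot W_x(0)$.

\begin{prop}\label{prop:side}
$|b_x-h(2\al-\beta)|\le|b_x|/10+o(h+|b_x|)$.
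\end{prop}

\begin{proof}
We first estimate $m=\sup|M_{xy}|$. For $0\le s\le\frac12$,
$$g(s\pm\tfrac12)-g(s+a)=\frac h2(X_{\pm1/2}+X_a)\cdot(X_{\pm1/2}-X_a).$$
The first factor equals $hZ(0)+O(h|a|)$, and $hZ(0)=(1+o(1),0,0)$. The second factor is $O(|a|)$. By Lemma \ref{lm:radial}, the $x$-component of $X_{\pm1/2}-X_a$ is therefore $O(a^2(h+\Gamma))$. Now \eqref{eq:M} gives
\begin{equation}\label{eq:m}
m\le C\kp\sum_{|a|>1/2}|a|^{-4}a^2(h+\Gamma)\le C\kp(h+\Gamma).
\end{equation}

Next compare $W$ with its mirror image under $x\mapsto-x$, which solves \eqref{eq:W} with the conjugate matrix. For this pair $Y=(2W_x,0,0)$, $b=(2b_x,0,0)$ and $\ep\le Cm$. By \eqref{eq:a},
$$|W_x(s_0)/s_0-b_x|+|\dot W_x(s_0)-b_x|\le|b_x|/100+Cm .$$
Let $\gamma=\sup_{[s_0,1/2]}|W_x(s)|/s$. By \eqref{eq:W} and $r\ge s/2$,
$$\int_{s_0}^{1/2}|\ddot W_x|\,ds\le\Big(\frac{64}L+C\kp\Big)\gamma+Cm\le\frac\gamma{100}+Cm .$$
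So $|W_x(s)/s-b_x|\le(|b_x|+\gamma)/100+Cm$ on $[s_0,\frac12]$. It follows that
\begin{equation}\label{eq:Wx}
\gamma\le2|b_x|+Cm,\qquad|2W_x(\tfrac12)-b_x|\le|b_x|/10+Cm .
\end{equation}

By \eqref{eq:WZ}, $|\Delta_1g|=|hZ\cdot W|\le C|W_x|+Ch\sqrt s\,r$. Use \eqref{eq:c} on $[0,s_0]$ and the definition of $\gamma$ on $[s_0,\frac12]$. We get
$$\Gamma\le C\kp\big(|b_x|+m+\gamma\log(1/s_0)+h\big).$$
Since $s_0\ge c\kp$, we have $\kp\log(1/s_0)=o(1)$. Together with \eqref{eq:m} and \eqref{eq:Wx}, this yields $\Gamma+m=o(h+|b_x|)$.

Finally, \eqref{eq:WZ} gives
$$g(1)-g(0)=hZ(\tfrac12)\cdot W(\tfrac12)=(1+o(1))W_x(\tfrac12)-\frac h8(2\al-\beta)\beta+o(h).$$
Comparing with Lemma \ref{lm:radial}, we find $2W_x(\frac12)=h(2\al-\beta)+o(h+|b_x|)$. The claim now follows from \eqref{eq:Wx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
We have already seen that $y(t_j)=0$ is the only possible collision. So $C_k$ is closed. If $\om\in C_k$, then $b_x=0$, and Proposition \ref{prop:side} gives $j(\om-\om_k)=\al-\beta/2=o(1)$. This is (c).

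\emph{$C_k$ is non-empty.} At $\al=\frac13$ we have $2\al-\beta<-\frac13$, and at $\al=\frac65$ we have $2\al-\beta>\frac25$. By Proposition \ref{prop:side}, the minimizers at the two ends of $I_k$ are collision-free, and $\dot W_x(0)$ has opposite signs there.

Suppose $C_k$ is empty. By (a) and the equations of motion, $q^\om$ then depends continuously on $\om$ in $C^2$. So $\dot W_x(0)$ vanishes for some $\om$. By planarity and symmetry, $\dot W(0)=0$ for this $\om$. This contradicts $E>0$ in Lemma \ref{lm:data}.

\emph{$C_k$ is finite.} Let $\om_0\in C_k$. We work in the original variables, on the fundamental domain $[t_j,t_j+\pi/N]$. On it the only collision is a single binary collision at the initial time.

Consider planar motions that start from such a collision, with ejection along the normal to the mirror line as for $q^{\om_0}$, and with mirror-symmetric initial data. They are parametrized by a finite-dimensional vector $X$. It consists of the initial energy of the pair, together with the positions and velocities of its centre of mass and of the other masses. By \eqref{eq:reg}, coupled with the equations for these other variables, the state at time $t_j+\pi/N$ is an analytic function of $X$. The condition that this state be symmetric with respect to the rotated mirror line defines a real analytic set $\mathcal Z$ of points $(X,\om)$. We consider $\mathcal Z$ near the point $(X_0,\om_0)$ given by $q^{\om_0}$.

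A point of $\mathcal Z$ extends by reflections to a loop in $\Lambda$. This loop is $H^1$-close to $q^{\om_0}$, since the relative velocity of the pair is uniformly $O(|t-t_j|^{-1/3})$. We may assume $q^{\om_0}\in\cU_{\eta/2}$. The loop is then a regular solution in $\cU_\eta$, and it equals $q^\om$ by Proposition \ref{prop:unique}.

Conversely, if $\om\in C_k$ tends to $\om_0$, then the data $X$ of $q^\om$ tend to $X_0$. This follows from (a), because the accelerations of the centre of mass and of the other masses are bounded, and $\dot E=MW\cdot\dot W$. So near $(X_0,\om_0)$, the projection $(X,\om)\mapsto\om$ is a homeomorphism from $\mathcal Z$ onto a relative neighbourhood of $\om_0$ in $C_k$.

Suppose $\om_0$ is not isolated in $C_k$. The curve selection lemma \cite{Lo65} gives a non-constant analytic curve $(X(\lambda),\om(\lambda))$, passing through $(X_0,\om_0)$ at $\lambda=0$ and lying in $\mathcal Z$ for $\lambda\ge0$. By analyticity it lies in $\mathcal Z$ for small negative $\lambda$ too. We may reparametrize so that $\om(\lambda)=\om_0\pm\lambda^d$ with $d\ge1$.

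If $d$ is even, injectivity of the projection gives $X(-\lambda)=X(\lambda)$. We can then take $\lambda^2$ as a new analytic parameter, which halves $d$. So we may assume that $d$ is odd. Then $C_k$ contains a neighbourhood of $\om_0$.

The non-isolated points of $C_k$ thus form a subset of $I_k$ that is both open and closed. It does not contain the endpoints of $I_k$, so it is empty. Since $C_k$ is compact, it is finite.
\end{proof}

\end{document}
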